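# A short proof that tropical Hassett spaces of genus zero are wedges of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerbu, Marcus, Peilen, Ranganathan and Salmon proved that the tropical moduli space $\Delta_{0,w}$ is homotopy equivalent to a wedge of spheres when two weights equal $1$, and they counted the spheres in two families. We give an elementary proof. Singling out a lightest marking exhibits $\Delta_{0,w}$, up to homotopy, as a wedge of suspensions of smaller spaces of the same kind. The argument needs only one weight equal to $1$, and it gives all Betti numbers for every such weight vector.

## 1. Introduction

Let $w=(w_1,\dots,w_n)\in(0,1]^n$ with $\sum w_i>2$. A tree with marks $1,\dots,n$ placed on its vertices is *$w$-stable* if, at every vertex, the degree plus the total weight of the marks there exceeds $2$. The simplicial complex $\Delta_{0,w}$ parametrizes $w$-stable trees with edge lengths summing to $1$, where edges of length $0$ are contracted.

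We write $a^{(k)}$ for $k$ entries equal to $a$. The empty space is the sphere $S^{-1}$, and its suspension is $\Sigma S^{-1}=S^0$.

**Theorem.** *Suppose that at least one entry of $w$ equals $1$.*

**(a)** *The space $\Delta_{0,w}$ is homotopy equivalent to a wedge of spheres, possibly of varying dimensions.*

**(b)** *If $w=(1^{(m)},\epsilon^{(k)})$ with $m\ge2$, $k\ge0$ and $k\epsilon\le1$, the wedge consists of $(m-2)!\,(m-1)^k$ spheres of dimension $m+k-4$.*

**(c)** *If $w=(1,1,\epsilon^{(k)})$ and $\ell=\lfloor1/\epsilon\rfloor$, the wedge consists, for each integer $0\le t\le k/(\ell+1)$, of*
$$
N_t=\sum_{\substack{j_0+\dots+j_t=k\\ j_0\ge0,\ \ j_1,\dots,j_t>\ell}}\frac{k!}{j_0!\,j_1!\cdots j_t!}\ \prod_{i=1}^t\binom{j_i-1}{\ell}
$$
*spheres of dimension $k-2-t(\ell-1)$.*

A formula covering all $w$ in (a) is given in Proposition 2.

### Previous results

For $w=(1^{(n)})$ the homotopy type was found by Vogtmann [V], with another proof by Robinson and Whitehouse [RW]. For the weights in (b), the existence of a wedge decomposition follows from the Bergman fan description of Cavalieri, Hampe, Markwig and Ranganathan [CHMR]. Nested set complexes of matroids are now known to be shellable [BDNPP, CFL], but those results concern pure complexes and do not produce spheres of varying dimensions.

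The main theorem of Cerbu, Marcus, Peilen, Ranganathan and Salmon [CMPRS, Theorem A] consists of (a) when *two* weights equal $1$, part (b), and closed formulas for the Betti numbers in (c). Theirs is the only proof of the full statement that I know. It has the following steps.

- Contract a "heavy marking locus" and reduce to the link of a diagonal subspace arrangement.
- Shell an auxiliary complex and apply Kim's theorem on diagonal arrangements [K], whose form for links also uses the Ziegler–Živaljević formula.
- For (b), run a separate smash product induction starting from Vogtmann's theorem.
- For (c), apply Alexander duality and the Björner–Welker computation for $k$-equal arrangements [BW].

### What is new

The contribution of this note is the recursion in Proposition 1, which replaces all of these steps. The only nontrivial topological input is that collapsing a contractible subcomplex preserves homotopy type. None of the results above is used, and Vogtmann's theorem is recovered as the case $k=0$ of (b).

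The statement is also stronger than [CMPRS, Theorem A]: one weight equal to $1$ suffices, and the spheres are counted for all such weights. Some hypothesis is necessary, since $\pi_1(\Delta_{0,w})=\mathbb Z/2$ for $w=((1/2)^{(8)})$ by [CMPRS, Theorem B]. Our general count has the same shape as Kim's count for intersection lattices, and I expect that these extensions could also be extracted from [K] using nested set complexes [FM].

The individual devices have precedents. Deleting a vertex whose link is a cone is a strong collapse [BM]. Singling out a lightest element is familiar from shifted complexes [BK]. Merging a set of coordinates into one also occurs in Kim's induction [K].

## 2. Preliminaries

### Trees as families of sets

Let $E$ be a finite set with weights in $(0,1]$. Call $A\subseteq E$ *heavy* if its total weight $w(A)$ exceeds $1$. A heavy set has at least two elements. Call two sets *compatible* if they are nested or disjoint.

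Let $T(E)$ be the simplicial complex whose vertices are the heavy proper subsets of $E$, and whose faces are the families of pairwise compatible vertices. If $w_1=1$, then $E=\{2,\dots,n\}$ is heavy and
$$\Delta_{0,w}=T(E).$$

This is the usual dictionary between trees and nested families, which we recall. A tree with at least one edge is stable exactly when every leaf carries a heavy set and every vertex of degree $2$ carries a mark. Root a stable tree at mark $1$, and record for each edge the set of marks beyond it. These sets are pairwise compatible, and distinct by stability. They are heavy and proper in $E$, because each side of an edge contains a leaf.

Conversely, given a nonempty face $\sigma$ of $T(E)$, take the Hasse diagram of $\sigma\cup\{E\}$. Put mark $1$ at the root $E$, and put every other mark at the smallest set containing it. A non-root leaf carries a heavy set, and a non-root vertex of degree $2$ carries a mark. The root carries mark $1$, and if it is a leaf it carries another mark too. So the tree is stable.

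These constructions are mutually inverse. Contracting an edge deletes its set, and edge lengths are barycentric coordinates.

### Two standard facts

Let $K$ be a finite simplicial complex.

**(F1)** Deleting a vertex $v$ whose link is a cone does not change the homotopy type.

**(F2)** If deleting pairwise nonadjacent vertices $v_1,\dots,v_r$ leaves a contractible complex, then $K\simeq\bigvee_i\Sigma\operatorname{lk}(v_i)$.

Both follow by collapsing contractible subcomplexes [H, Proposition 0.17]. Let $Y$ be the complex left after the deletion. In (F1), $K\simeq K/\operatorname{star}(v)=Y/\operatorname{lk}(v)\simeq Y$. In (F2), $K\simeq K/Y=\bigvee_i\Sigma\operatorname{lk}(v_i)$.

## 3. The recursion

Let $E$ be heavy, and let $x\in E$ have least weight. Write $A-x$ for $A\setminus\{x\}$. Call $A\subseteq E$ *critical* (for $x$) if $A$ is heavy but $A-x$ is not.

A critical set contains $x$. It is also a **minimal** heavy set, because
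$$w(A-y)\le w(A-x)\le1\qquad\text{for every }y\in A.$$

Let $E/A$ be the weighted set obtained from $E$ by merging $A$ into a single point $*$ of weight $1$.

**Proposition 1.** *If $E$ is critical, then $T(E)=S^{-1}$. Otherwise,*
$$
T(E)\ \simeq\bigvee_{A\ \mathrm{critical}}\Sigma\,T(E/A).
$$

*Proof.* If $E$ is critical, it has no heavy proper subset, so $T(E)$ is empty. Assume that $E$ is not critical. Then $E-x$ and all critical sets are vertices of $T(E)$. We apply (F2) to the critical sets.

*They are pairwise nonadjacent.* Two distinct critical sets both contain $x$, and by minimality neither contains the other.

*The link of a critical set $A$ is $T(E/A)$.* By minimality, the neighbours of $A$ are the heavy sets disjoint from $A$ and the sets $B$ with $A\subsetneq B\subsetneq E$. A subset of $E/A$ containing $*$ is heavy exactly when it has another element. So merging $A$ identifies the neighbours of $A$ with the vertices of $T(E/A)$, and it leaves compatibility unchanged.

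*The complex $Y$ left after deleting the critical sets is contractible.* Delete from $Y$ the vertices containing $x$, one at a time, in order of increasing cardinality. Consider the link of such a vertex $B$ when its turn comes. Since $B$ is not critical, $B-x$ is heavy, and so it is a vertex of this link.

Every vertex $C$ of the link is disjoint from $B$, contains $B$, or is a proper subset of $B$. In the last case $x\notin C$, since smaller vertices containing $x$ are already gone, so $C\subseteq B-x$. In all three cases $C$ is compatible with $B-x$. Thus the link is a cone with apex $B-x$, and (F1) applies.

After these deletions every remaining vertex is a subset of $E-x$, so the remaining complex is a cone with apex $E-x$. ∎

**Proof of Theorem (a).** We show by induction on $|E|$ that $T(E)$ is homotopy equivalent to a wedge of spheres for every heavy $E$. If $E$ is critical, then $T(E)=S^{-1}$. Otherwise each $E/A$ in Proposition 1 is heavy, since $A\ne E$, and is smaller than $E$, since $|A|\ge2$. Up to homotopy, the suspension of a wedge of spheres is again a wedge of spheres. ∎

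## 4. Counting the spheres

Starting from $E$, repeat the following step until one point remains: take a lightest point $x$, with ties broken by a fixed rule, choose a critical set for $x$, and merge it. Call such a sequence of choices a *run*.

By Proposition 1 and induction, the wedge has one sphere $S^{r-2}$ for each run with $r$ steps. In the base case $E$ is critical, and there is a single run, with one step. Merging $A$ reduces the number of points by $|A|-1$, and the total reduction is $n-2$. Hence a run contributes a sphere of dimension
$$
n-4-\sum_{A\text{ merged}}(|A|-2). \tag{1}
$$

Write $w=(1^{(m)},u_1,\dots,u_k)$ with $m\ge1$ and $u_1\le\dots\le u_k\le1$. Label the last $k$ marks by $[k]=\{1,\dots,k\}$. For nonempty $B\subseteq[k]$, put
$$
c_B(z)=\sum_{\substack{A\subseteq B\\ u(A-\min B)\,\le\,1\,<\,u(A)}}z^{|A|-2},
\qquad\text{where } u(A)=\sum_{i\in A}u_i .
$$

**Proposition 2.** *The number $b_d$ of $d$-spheres in the wedge, which is the $d$-th reduced Betti number of $\Delta_{0,w}$, is given by*
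$$
\sum_d b_d\,z^{\,n-4-d}=\sum_{\{B_1,\dots,B_t\}}(m+t-2)!\;(m-1)^{\,k-\sum_i|B_i|}\;\prod_{i=1}^t c_{B_i}(z). \tag{2}
$$
*The sum is over unordered families of $t\ge0$ disjoint nonempty subsets of $[k]$. If $m=1$, omit the empty family and read $0^0=1$.*

*Proof.* We count runs. Call the points of $[k]$ *small*. Call the other $m-1$ points of $E$, and all points created by merging, *big*. Big points have weight $1$. So while small points remain, we may take $x$ to be the first of them.

For each big point $h\ne x$, the pair $\{x,h\}$ is critical. By minimality, no other critical set contains $h$. Thus a step with $x$ small is of one of two kinds:

- $x$ *joins* an existing big point, which keeps its name;
- a critical set of small points *founds* a new big point.

When the small points are used up, let $t$ be the number of big points that were founded, and record:

1. the sets $B_1,\dots,B_t$ of small points that went into the new big points;
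2. the founding set $A_i\subseteq B_i$ of each, which is critical for $\min B_i$;
3. for each small point outside $\bigcup B_i$, which of the $m-1$ original big points it joined.

Every such record arises exactly once, because it prescribes each step. If $x=\min B_i$, merge $A_i$, none of whose points has yet been used. If $x$ is another point of $B_i$, let it join the point already founded by $A_i$. Otherwise, let $x$ join its assigned original point.

At this stage $m-1+t$ points remain, all big. With $p\ge2$ big points there are $p-1$ choices for the next step, so the run can be finished in $(m+t-2)!$ ways. Apart from the founding sets, only pairs are merged. By (1), the sphere of the run therefore has dimension $n-4-\sum_i(|A_i|-2)$. Summing over all records gives (2). ∎

**Proof of Theorem (b).** No subset of $[k]$ is heavy, so every $c_B$ vanishes. Only the empty family contributes to (2). It gives $(m-2)!\,(m-1)^k$ spheres of dimension $n-4=m+k-4$. ∎

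**Proof of Theorem (c).** A subset of $[k]$ is heavy exactly when it has more than $\ell$ elements. Hence
$$c_B(z)=\binom{|B|-1}{\ell}z^{\ell-1}.$$
For $m=2$, the factor in front of the product in (2) is $t!$. We may drop it and sum over ordered tuples $(B_1,\dots,B_t)$ instead. There are $k!/(j_0!\cdots j_t!)$ tuples with $|B_i|=j_i$ and with $j_0$ points left over. So the right side of (2) is $\sum_tN_t\,z^{t(\ell-1)}$. Since $n-4=k-2$, this is the claim. ∎

For $\ell\ge2$ the dimensions in (c) are distinct, so the $N_t$ are exactly the nonzero reduced Betti numbers. For $\ell=1$ the heavy sets are those of $(1^{(k+2)})$, and (b) shows that there are $k!$ spheres in total, all of dimension $k-2$.

**Example.** For $w=(1,1,(1/2)^{(7)})$, part (c) gives
$$b_5=1,\qquad b_4=35+105+126+70+15=351,\qquad b_3=140+105+105=350.$$
These agree with the computer calculation in [CMPRS, Table 1].
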